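\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mat}{\mathsf{Mat}_{\Phi,I}}
\newcommand{\GP}{\mathsf{GP}^+_\Phi}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tran}{tran}
\DeclareMathOperator{\relint}{relint}

\title[Valuations of Coxeter matroids via support functions]{The universal valuation of Coxeter matroids\\ via support functions}
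\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Sanchez, and Supina determined the universal valuative invariant of Coxeter matroids and the universal valuation of generalized Coxeter permutohedra. We give short, self-contained proofs of both theorems for all finite reflection groups. The proofs rest on a classical principle, which follows from two applications of the Euler characteristic: linear relations among indicator functions of polyhedra can be read off from support functions, one direction at a time. The method also yields an integral Schubert basis for the indicator group of Coxeter matroids.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Euclidean space $V$ with inner product $\langle\cdot,\cdot\rangle$. Polyhedra in $V$ will be nonempty but possibly unbounded, and $\one_K$ denotes the indicator function of a set $K$. The functions $\one_P$, as $P$ runs over a family $\mathscr P$ of polyhedra, generate a subgroup $\II(\mathscr P)$ of $\ZZ^V$ called the \textbf{indicator group}.

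\begin{definition}
Let $A$ be an abelian group. A map $f\colon\mathscr P\to A$ is \textbf{valuative} if each relation $\sum_i a_i\one_{P_i}=0$ with $a_i\in\ZZ$ and $P_i\in\mathscr P$ implies $\sum_i a_if(P_i)=0$. Equivalently, $f$ comes from a homomorphism $\II(\mathscr P)\to A$.
\end{definition}

Many matroid invariants, the Tutte polynomial among them, are valuative functions of the base polytope. Derksen and Fink \cite{DF10} proved that all such invariants with rational values are specializations of one, the $\cG$-invariant. Eur, Sanchez, and Supina \cite{ESS21} extended this to Coxeter matroids, by way of a theorem on generalized Coxeter permutohedra. The purpose of this paper is to prove their two theorems more simply. We assume only textbook facts about polyhedra and reflection groups.

\subsection{Main results}

We recall the two statements. Cones of a fan need not be pointed. For a cone $\sigma$ put $\sigma^\vee=\{x\in V\mid\langle y,x\rangle\le0\text{ for all }y\in\sigma\}$, a cone with lineality space $\sigma^\perp$.

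\begin{definition}
Let $\Sigma$ be a fan in $V$. The set $\Def^+(\Sigma)$ of \textbf{extended deformations} consists of the polyhedra all of whose outer normal cones are unions of cones of $\Sigma$. Put $\tran(\Sigma^\vee)=\{\sigma^\vee+v\mid\sigma\in\Sigma,\ v\in V\}$. The set $\sigma^\vee+v$ \textbf{tightly contains} $P$ if it contains $P$ and $\sigma^\perp+v$ meets $P$. In the free abelian group $\ZZ^{\oplus\tran(\Sigma^\vee)}$, with basis $\{\be_C\}$, define
\[
\cF(P)=\sum_{\substack{C\in\tran(\Sigma^\vee)\\ C\text{ tightly contains }P}}\be_C\qquad\text{for }P\in\Def^+(\Sigma).
\]
\end{definition}

Let $W$ be a finite reflection group on $V$ with reduced root system $\Phi=(V,R)$, not necessarily crystallographic. The reflecting hyperplanes cut out a fan $\Sigma_\Phi$, and the members of $\GP=\Def^+(\Sigma_\Phi)$ are the \textbf{extended generalized $\Phi$-permutohedra}.

\begin{maintheorem}[{\cite[Theorem A]{ESS21}}]\label{thm:A}
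The map $\cF$ is valuative on $\GP$. Every valuative map $f$ from $\GP$ to an abelian group $A$ equals $\varphi\circ\cF$ for exactly one homomorphism $\varphi\colon\ZZ^{\oplus\tran(\Sigma_\Phi^\vee)}\to A$.
\end{maintheorem}

Now choose positive roots $R^+$, with closed dominant chamber $D$. Let $I$ be a set of simple roots and $W_I$ the parabolic subgroup that it defines, and give $W/W_I$ the Bruhat order. Fix $\varpi\in D$ with stabilizer $W_I$, for instance the sum of the fundamental weights not indexed by $I$. The cosets $B=uW_I$ then label the distinct points $\delta_B=u\varpi$.

\begin{definition}[{\cite[\S6.1]{BGW03}}]
A subset $M\subseteq W/W_I$ is a \textbf{Coxeter matroid} if every translate $wM$, for $w\in W$, has a least element $\min(wM)$. Its \textbf{base polytope} $P_M$ is the convex hull of $\{\delta_B\mid B\in M\}$.
\end{definition}

Through base polytopes we regard the set $\Mat$ of these Coxeter matroids as a family of polyhedra. A \textbf{valuative invariant} is a valuative map on $\Mat$ that is constant on $W$-orbits.

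\begin{maintheorem}[{\cite[Theorem B]{ESS21}}]\label{thm:B}
Let $\QQ^{W/W_I}$ have basis $\{U_B\}$. Then
\[
\cG(M)=\sum_{w\in W}U_{\min(wM)}
\]
is a valuative invariant. Every valuative invariant $g$ from $\Mat$ to a $\QQ$-vector space $A$ equals $\psi\circ\cG$ for exactly one linear map $\psi\colon\QQ^{W/W_I}\to A$.
\end{maintheorem}

In \cite{ESS21} the summands are indexed by $w^{-1}\operatorname{min}^w(M)$, which by definition is $\min(w^{-1}M)$, so the two formulas for $\cG$ agree.

The proof of Theorem~\ref{thm:B} consists of \S\ref{ss:support}, \S\ref{ss:bruhat}, and \S\ref{ss:proofB}. It does not use Theorem~\ref{thm:A}, which is proved for an arbitrary fan in \S\ref{ss:proofA}. The supplement \S\ref{ss:basis}, needed for neither theorem, gives a $\ZZ$-basis of $\II(\Mat)$.

\subsection{Relation to the work of Eur, Sanchez, and Supina}

To our knowledge, \cite{ESS21} contains the only earlier proof of Theorem~\ref{thm:B} in all types. The later treatments in \cite{EHL23} and \cite{EFLS24} concern ordinary matroids and delta-matroids. Our argument differs from that of \cite{ESS21} at three points.

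\begin{itemize}
\item \emph{Tight containments}: In \cite{ESS21} these are shown to be valuative by McMullen's extension theorem and a four-case limiting argument with tilted half-spaces. Universality then comes from the Brianchon--Gram formula and a second limit. Here Theorem~\ref{thm:support} gives both properties at once.
\item \emph{Passing to matroids}: There the existence of $\psi$ is deduced from Theorem~\ref{thm:A}. This requires the universal invariant of $\GP$, an equivariant reduction from all cones to vertex cones, and an extension of $g$ to $\GP$. Here we describe the relations among base polytopes directly and sum over $W$. The Gelfand--Serganova theorem is not needed.
\item \emph{Schubert matroids}: For the uniqueness of $\psi$ we keep the triangularity argument of \cite[\S3.3]{ESS21}. Its inputs there are the theorem of \cite{CDM20} that Bruhat intervals are Coxeter matroids, and a computation in the $0$-Hecke algebra. Here one short induction supplies what is needed from both.
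\end{itemize}

The tools themselves are known, and we prove them in full. For polytopes, Theorem~\ref{thm:support} is the result of Pukhlikov and Khovanskii \cite{PK93} that a convex chain has a multivalued support function which determines it. Its proof follows the Euler characteristic argument for Lawrence's theorem that polarity is a valuation \cite{Law88}, \cite[\S IV.1]{Bar02}. The test of meeting a half-space was applied to matroids by Ardila, Fink, and Rinc\'on \cite[\S\S4--5]{AFR10}, and symmetrized indicator functions of ordinary matroids appear in \cite{FF25}. The induction in Lemma~\ref{lem:schubert} is the usual recursion for the Demazure product; compare \cite[\S4]{DFL+26}. Our contribution is to show that these tools suffice.

\section{Valuative functions and support functions}

In \S\ref{ss:support} we characterize the linear relations among indicator functions of arbitrary polyhedra. In \S\ref{ss:proofA} we deduce Theorem~\ref{thm:A}.

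\subsection{Relations among indicator functions}\label{ss:support}

The \textbf{support function} of a polyhedron $P$ is
\[
h_P(y)=\sup_{x\in P}\,\langle y,x\rangle\in\RR\cup\{\infty\}.
\]
The supremum is attained whenever it is finite. Take the $\QQ$-vector space with a basis of symbols $z^t$ for $t\in\RR$, and set $z^\infty=0$. Thus $z^{h_P}$ is a function from $V$ to this space.

\begin{theorem}\label{thm:support}
For polyhedra $P_1,\dots,P_k\subseteq V$ and $a_1,\dots,a_k\in\QQ$,
\[
\sum_i a_i\one_{P_i}=0\quad\Longleftrightarrow\quad\sum_i a_iz^{h_{P_i}(y)}=0\ \text{ for all }y\in V.
\]
\end{theorem}

Both directions use the Euler characteristic, which we construct by Hadwiger's slicing argument \cite{Had55}.

\begin{lemma}\label{lem:euler}
If closed convex subsets $K_1,\dots,K_k$ of a Euclidean space satisfy $\sum_i a_i\one_{K_i}=0$, then $\sum_{i:\,K_i\ne\varnothing}a_i=0$.
\end{lemma}

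\begin{proof}
Induct on the dimension of the space, dimension $0$ being trivial. Discard the empty sets and intersect with a closed ball meeting all the others, so that each $K_i$ is nonempty and compact. A nonzero linear function $\lambda$ maps $K_i$ onto a compact interval $J_i$. The induction hypothesis in the hyperplane $\lambda=t$ gives $\sum_i a_i\one_{J_i}(t)=0$ for each $t\in\RR$. Subtracting this equation at $t+\epsilon$, for small $\epsilon>0$, from the one at $t$ leaves $\sum_{i:\,\max J_i=t}a_i=0$. Now sum over the distinct values $t$ of $\max J_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Assume the relation on the left. Given $y\in V$ and $t\in\RR$, multiply it by the indicator function of $\{x\mid\langle y,x\rangle\ge t\}$. This closed convex set meets $P_i$ exactly when $h_{P_i}(y)\ge t$, so Lemma~\ref{lem:euler} gives $\sum_{i:\,h_{P_i}(y)\ge t}a_i=0$. Comparing $t$ with $t+\epsilon$ for small $\epsilon>0$ shows that the coefficient of $z^t$ on the right vanishes.

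Assume the relation on the right. Given $x\in V$, consider the closed convex sets
\[
K_i=\{y\mid h_{P_i}(y)\le\langle y,x\rangle-1\}=\bigcap_{p\in P_i}\{y\mid\langle y,x-p\rangle\ge1\}.
\]
If $x\in P_i$, then $K_i$ is empty. If $x\notin P_i$, then $x$ violates a defining inequality $\langle y,\cdot\rangle\le c$ of $P_i$, and a large multiple of $y$ lies in $K_i$. For every $y$, the number $\sum_i a_i\one_{K_i}(y)$ is the sum of the coefficients of the $z^t$ with $t\le\langle y,x\rangle-1$ in $\sum_i a_iz^{h_{P_i}(y)}$, so it is zero. Lemma~\ref{lem:euler} therefore gives $\sum_{i:\,x\notin P_i}a_i=0$. The hypothesis at $y=0$ gives $\sum_i a_i=0$. Subtracting, we get $\sum_i a_i\one_{P_i}(x)=0$.
\end{proof}

We will apply the theorem on cones where the support functions are linear.

\begin{lemma}\label{lem:generic}
Let $\sigma$ be a polyhedral cone, and let $v_1,\dots,v_k\in V$ be distinct modulo $\sigma^\perp$. Then the functions $y\mapsto z^{\langle y,v_i\rangle}$ on $\relint\sigma$ are linearly independent.
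\end{lemma}

\begin{proof}
The equations $\langle y,v_i\rangle=\langle y,v_j\rangle$ for $i\ne j$ define finitely many hyperplanes in the span of $\sigma$. At a point of $\relint\sigma$ lying on none of them, the values of the functions are distinct basis vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{ss:proofA}

Theorem~\ref{thm:A} is the case $\Sigma=\Sigma_\Phi$ of the next statement, which is proved in \cite[\S2.3]{ESS21} for normal fans of polyhedra.

\begin{theorem}\label{thm:fan}
For any fan $\Sigma$, the rule $\one_P\mapsto\cF(P)$ defines an isomorphism from $\II(\Def^+(\Sigma))$ onto $\ZZ^{\oplus\tran(\Sigma^\vee)}$.
\end{theorem}

The point is that $\cF(P)$ lists the linear pieces of $h_P$.

\begin{lemma}\label{lem:tight}
Let $P\in\Def^+(\Sigma)$, $\sigma\in\Sigma$, and $y\in\relint\sigma$. If $h_P(y)=\infty$, then no translate of $\sigma^\vee$ contains $P$. Otherwise exactly one translate $\sigma^\vee+v$ tightly contains $P$, and $h_P(y)=\langle y,v\rangle$.
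\end{lemma}

\begin{proof}
The first claim holds because $\langle y,\cdot\rangle$ is bounded above on each translate of $\sigma^\vee$. If $h_P(y)$ is finite, then $y$ lies in a normal cone of $P$. This normal cone is a union of cones of $\Sigma$, so it contains $\sigma$. Any point $v$ of the corresponding face thus satisfies $h_P(y)=\langle y,v\rangle$ and $P\subseteq\sigma^\vee+v$, and the containment is tight. Any tight translate can be written as $\sigma^\vee+v'$ with $v'\in P$. Then $v-v'$ and $v'-v$ both lie in $\sigma^\vee$, so the two translates coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
A set $C=\sigma^\vee+v$ determines $\sigma$, and determines $v$ modulo $\sigma^\perp$. Let $E_C(y)$ be $z^{\langle y,v\rangle}$ for $y\in\relint\sigma$ and $0$ for all other $y\in V$. The relative interiors of the cones of $\Sigma$ are disjoint, so the functions $E_C$ are linearly independent by Lemma~\ref{lem:generic}. For $P\in\Def^+(\Sigma)$, Lemma~\ref{lem:tight} shows that $\cF(P)$ is a finite sum and that
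\[
z^{h_P}=\sum_{C\text{ tightly containing }P}E_C,
\]
both sides being zero off the support of $\Sigma$. Hence the $\cF(P)$ satisfy the same linear relations as the $z^{h_P}$, and by Theorem~\ref{thm:support} the same as the $\one_P$. So the map is well defined and injective.

The normal cones of $\sigma^\vee+v$ are the faces of $\sigma$. Thus $\sigma^\vee+v\in\Def^+(\Sigma)$, and Lemma~\ref{lem:tight} gives
\[
\cF(\sigma^\vee+v)=\sum_{\tau\text{ a face of }\sigma}\be_{\tau^\vee+v}.
\]
By induction on $\dim\sigma$, every $\be_{\sigma^\vee+v}$ is in the image.
\end{proof}

\section{Valuative invariants of Coxeter matroids}

In \S\ref{ss:bruhat} we specialize Theorem~\ref{thm:support} to base polytopes. In \S\ref{ss:proofB} we prove Theorem~\ref{thm:B}, and in \S\ref{ss:basis} we construct the integral basis.

\subsection{The Bruhat order and relations among base polytopes}\label{ss:bruhat}

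Write $s_\alpha$ for the reflection in a root $\alpha$, and $\alpha_s$ for the simple root of a simple reflection $s$. The Bruhat order on $W$ is generated by the relations $u<s_\alpha u$, where $\alpha$ and $u^{-1}\alpha$ both lie in $R^+$. It induces a partial order on $W/W_I$, in which $B\le B'$ if $u\le u'$ for some $u\in B$ and $u'\in B'$. We use the following standard facts \cite[Chapter 1, \S5.7, \S5.9]{Hum90}.
\begin{itemize}
\item The $W$-translates of $D$ cover $V$.
\item A simple reflection $s$ permutes $R^+\setminus\{\alpha_s\}$.
\item Every $b\in W$ other than the greatest element $w_0$ satisfies $b<bs$ for some simple $s$.
\item Every coset in $W/W_I$ has a least element.
\end{itemize}

Part (2) of the next lemma is a form of the classical lifting property.

\begin{lemma}\label{lem:monotone}
Let $u\le v$ in $W$.
\begin{enumerate}
\item For all $y\in D$ we have $\langle y,u\varpi\rangle\ge\langle y,v\varpi\rangle$.
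\item Fix a simple reflection $s$, and for $x\in W$ let $x^-$ and $x^+$ be the smaller and the larger of $x$ and $xs$. Then $u^-\le v^-$ and $u^+\le v^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v=s_\alpha u$ with $\alpha$ and $\beta=u^{-1}\alpha$ positive. Then
$u\varpi-v\varpi=\frac{2\langle\varpi,\beta\rangle}{\langle\alpha,\alpha\rangle}\alpha$
is a nonnegative multiple of $\alpha$, which gives (1). If $\beta=\alpha_s$, then $v=us$ and $u^\pm=v^\pm$. Otherwise $(us)^{-1}\alpha=s\beta$ is positive, so $us<vs$. Together with $u<v$, this gives (2).
\end{proof}

\begin{proposition}\label{prop:relations}
For $M_1,\dots,M_k\in\Mat$ and $a_1,\dots,a_k\in\QQ$,
\[
\sum_i a_i\one_{P_{M_i}}=0\quad\Longleftrightarrow\quad\sum_i a_iU_{\min(wM_i)}=0\ \text{ for all }w\in W.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monotone}(1), every Coxeter matroid $M$ satisfies
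\begin{equation}\label{eq:greedy}
h_{P_M}(w^{-1}y)=h_{P_{wM}}(y)=\langle y,\delta_{\min(wM)}\rangle\qquad\text{for }w\in W,\ y\in D.
\end{equation}
The chambers $w^{-1}D$ cover $V$. So by Theorem~\ref{thm:support}, the relation on the left holds if and only if $\sum_i a_iz^{\langle y,\delta_{\min(wM_i)}\rangle}=0$ for all $w\in W$ and $y\in D$. Since $D^\perp=0$, the functions $y\mapsto z^{\langle y,\delta_B\rangle}$ on $D$ are linearly independent by Lemma~\ref{lem:generic}, and we may replace them by the $U_B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{ss:proofB}

We treat existence first.

\begin{proposition}\label{prop:existence}
The map $\cG$ is a valuative invariant, and every valuative invariant $g$ with values in a $\QQ$-vector space has the form $\psi\circ\cG$ with $\psi$ linear.
\end{proposition}

\begin{proof}
Invariance of $\cG$ is clear, and summing the right side of Proposition~\ref{prop:relations} over $w$ shows that $\cG$ is valuative. To obtain $\psi$, it suffices to show that each relation $\sum_i a_i\cG(M_i)=0$ implies $\sum_i a_ig(M_i)=0$. We may take the $a_i$ to be integers. For every $w\in W$,
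\[
\sum_i\sum_{u\in W}a_iU_{\min(wuM_i)}=\sum_i a_i\cG(M_i)=0.
\]
Proposition~\ref{prop:relations}, applied to the matroids $uM_i$, gives $\sum_{i,u}a_i\one_{P_{uM_i}}=0$. As $g$ is valuative and invariant,
\[
0=\sum_{i,u}a_ig(uM_i)=|W|\sum_i a_ig(M_i).\qedhere
\]
\end{proof}

For uniqueness we use, as in \cite{ESS21}, the \textbf{Coxeter Schubert matroids}
\[
\Omega_B=\{B'\in W/W_I\mid B'\ge B\}.
\]

\begin{lemma}\label{lem:schubert}
Each $\Omega_B$ is a Coxeter matroid, and $\min(w\Omega_B)\le B$ for all $w\in W$.
\end{lemma}

\begin{proof}
First let $I=\varnothing$, and use descending induction on $b\in W$. The claim is clear for $\Omega_{w_0}=\{w_0\}$. For $b\ne w_0$, choose a simple reflection $s$ with $c=bs>b$, and apply Lemma~\ref{lem:monotone}(2). It shows that $u\ge b$ implies $u^+\ge c$, and that $u\ge c$ implies $u^-\ge b$. Hence $\Omega_b=\Omega_c\cup\Omega_cs$, and
\[
w\Omega_b=\bigcup_{u\in w\Omega_c}\{u,us\}.
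\]
By induction $w\Omega_c$ has a least element $m$, and $m\le c$. By Lemma~\ref{lem:monotone}(2) again, $m^-$ is the least element of $w\Omega_b$, and $m^-\le c^-=b$.

For general $I$, let $b$ be the least element of $B$. The projection $W\to W/W_I$ preserves order and maps $w\Omega_b$ onto $w\Omega_B$. So it sends $\min(w\Omega_b)$ to a least element of $w\Omega_B$, and this element is at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:existence}, only uniqueness remains. By Lemma~\ref{lem:schubert}, $\cG(\Omega_B)$ is a sum of vectors $U_{B'}$ with $B'\le B$, and $U_B$ occurs as the term of the identity element. By triangularity the $\cG(\Omega_B)$ form a basis of $\QQ^{W/W_I}$, so $\psi\circ\cG$ determines $\psi$.
\end{proof}

\subsection{A basis for the indicator group of Coxeter matroids}\label{ss:basis}

It is shown in \cite[\S3.3]{ESS21} that the $\Omega_B$ give a basis of the $W$-coinvariants of $\II(\Mat)\otimes\QQ$. Proposition~\ref{prop:relations} leads to a stronger statement. For ordinary matroids it is \cite[Theorem 5.4]{DF10}, and for delta-matroids see \cite[\S2]{EFLS24}. We know of no reference for general $(\Phi,I)$.

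\begin{theorem}\label{thm:basis}
The base polytopes of the distinct matroids $w\Omega_B$, for $w\in W$ and $B\in W/W_I$, give a $\ZZ$-basis of $\II(\Mat)$. A valuative invariant with values in any abelian group is determined by its values on the $\Omega_B$, and these values can be chosen freely.
\end{theorem}

\begin{lemma}\label{lem:walls}\leavevmode
\begin{enumerate}
\item If $M\in\Mat$ and $s$ is a simple reflection, then $\min(sM)\in\{\min(M),\,s\min(M)\}$.
\item The group $H_B=\{w\in W\mid w\Omega_B=\Omega_B\}$ is generated by simple reflections.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:greedy}, the points $\delta_{\min(M)}$ and $\delta_{\min(sM)}$ pair equally with each $y$ in the facet $D\cap\alpha_s^\perp$ of $D$. So they differ by a multiple of $\alpha_s$. Having the same norm, they are equal or exchanged by $s$.

(2) Let $p=\sum_{X\notin\Omega_B}\delta_X$, and let $s$ be simple. The cosets $X$ with $X,sX\notin\Omega_B$ form an $s$-stable set, so together they contribute $0$ to $\langle p,\alpha_s\rangle$. Any other $X=uW_I$ in the sum has $sX\in\Omega_B$. This forces $u<su$ and $sX\ne X$, so $\langle\delta_X,\alpha_s\rangle=\langle\varpi,u^{-1}\alpha_s\rangle>0$. Hence $p\in D$, and $sp=p$ only if $s\in H_B$. The stabilizer of a point of $D$ is generated by simple reflections \cite[\S1.12]{Hum90}, so the stabilizer of $p$ lies in $H_B$. Since $H_B$ fixes $p$, the two groups are equal.
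\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
For $f=\sum_i a_i\one_{P_{M_i}}\in\II(\Mat)$ and $B\in W/W_I$, define
\[
f_B\colon W\to\ZZ,\qquad f_B(w)=\sum_{i:\,\min(wM_i)=B}a_i.
\]
By Proposition~\ref{prop:relations}, these functions depend only on $f$, and they determine $f$.

Suppose that $f$ is the indicator function of the base polytope of $u^{-1}\Omega_B$. Then $f_{B'}=0$ unless $B'\le B$, by Lemma~\ref{lem:schubert}. A translate of $\Omega_B$ with least element $B$ is contained in $\Omega_B$, and so equals it. Thus $f_B$ is the indicator function of the coset $H_Bu$. These cosets are disjoint and correspond bijectively to the translates of $\Omega_B$. By triangularity, the functions $f$ indexed by the pairs $(B,H_Bu)$ are linearly independent.

To see that they span, fix a linear extension of the Bruhat order. Given any $f\ne0$, let $B$ be the last coset with $f_B\ne0$. If $s\in H_B$ is simple, then $sB\ge B$, so $f_B=\sum_{B'\in\{B,sB\}}f_{B'}$. This sum is invariant under $w\mapsto sw$ by Lemma~\ref{lem:walls}(1). By Lemma~\ref{lem:walls}(2), $f_B$ is therefore constant on each coset $H_Bu$. Subtracting an integer combination of translates of $\Omega_B$ from $f$ makes $f_B$ zero and leaves all later $f_{B'}$ zero. Spanning follows by induction.

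Finally, $W$ permutes this basis with one orbit for each $B$, which gives the second assertion.
\end{proof}

\begin{thebibliography}{EFLS24}

\bibitem[AFR10]{AFR10}
F.~Ardila, A.~Fink, and F.~Rinc\'on, \emph{Valuations for matroid polytope subdivisions}, Canad. J. Math. \textbf{62} (2010), 1228--1245.

\bibitem[Bar02]{Bar02}
A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics, vol.~54, American Mathematical Society, 2002.

\bibitem[BGW03]{BGW03}
A.~V. Borovik, I.~M. Gelfand, and N.~White, \emph{Coxeter matroids}, Progress in Mathematics, vol.~216, Birkh\"auser, 2003.

\bibitem[CDM20]{CDM20}
F.~Caselli, M.~D'Adderio, and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. (2020), rnaa124.

\bibitem[DF10]{DF10}
H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

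\bibitem[DFL+26]{DFL+26}
A.~Dave, T.~Feng, N.~Lesnevich, S.~Oh, E.~Richmond, E.~Wang, and A.~Wu, \emph{Shifted lower Bruhat intervals are EL-shellable}, preprint (2026), arXiv:2608.04417.

\bibitem[EFLS24]{EFLS24}
C.~Eur, A.~Fink, M.~Larson, and H.~Spink, \emph{Signed permutohedra, delta-matroids, and beyond}, Proc. Lond. Math. Soc. \textbf{128} (2024), arXiv:2209.06752.

\bibitem[EHL23]{EHL23}
C.~Eur, J.~Huh, and M.~Larson, \emph{Stellahedral geometry of matroids}, Forum Math. Pi \textbf{11} (2023), arXiv:2207.10605.

\bibitem[ESS21]{ESS21}
C.~Eur, M.~Sanchez, and M.~Supina, \emph{The universal valuation of Coxeter matroids}, Bull. Lond. Math. Soc. \textbf{53} (2021), arXiv:2008.01121.

\bibitem[FF25]{FF25}
L.~Ferroni and A.~Fink, \emph{The polytope of all matroids}, preprint (2025), arXiv:2502.20157.

\bibitem[Had55]{Had55}
H.~Hadwiger, \emph{Eulers Charakteristik und kombinatorische Geometrie}, J. Reine Angew. Math. \textbf{194} (1955), 101--110.

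\bibitem[Hum90]{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics, vol.~29, Cambridge University Press, 1990.

\bibitem[Law88]{Law88}
J.~Lawrence, \emph{Valuations and polarity}, Discrete Comput. Geom. \textbf{3} (1988), 307--324.

\bibitem[PK93]{PK93}
A.~V. Pukhlikov and A.~G. Khovanskii, \emph{Finitely additive measures of virtual polytopes}, St. Petersburg Math. J. \textbf{4} (1993), no.~2, 337--356.

\end{thebibliography}

\end{document}
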